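\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\DD}{\operatorname{Det}D^2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The gradient image of very weak solutions]{The gradient image of very weak solutions to the Monge-Amp\`ere equation in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{very weak Monge-Amp\`ere equation, Brouwer degree, bounded extrinsic curvature, rigidity}

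\begin{abstract}
Let $v$ be a $C^{1,\alpha}$ function of $n$ variables, with $\alpha>n/(n+1)$. We prove that $\nabla v$ satisfies an area formula, in which every preimage of almost every value is counted, whenever the distributional Hessian determinant of $v$ is either a nonnegative measure or a smooth function of arbitrary sign. This extends the Hartman-Nirenberg theorem to very weak solutions in every dimension. We deduce that an embedded $C^{1,\alpha}$ sphere in $\R^{n+1}$ of nonnegative distributional Gauss-Kronecker curvature is convex, and that very weak solutions with nonnegative right hand side and zero boundary values on a strictly convex domain are, up to sign, Alexandrov solutions.
\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Background}
If $v$ is a $C^2$ function of $n$ variables, the area formula bounds the volume of $\nabla v(E)$ by the integral of $|\det\nabla^2v|$ over $E$. Alexandrov's maximum principle and the Chern-Lashof theory of total curvature \cite{CL} both rest on this bound. Hartman and Nirenberg \cite{HN} found a further property which distinguishes gradients from other smooth maps: if $\det\nabla^2v$ does not change sign, then, however degenerate it may be, the boundary of $\nabla v(U)$ is contained in $\nabla v(\partial U)$.

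For $v\in C^{1,\alpha}$ with $\alpha>n/(n+1)$, the Hessian determinant still exists as a distribution, and it determines the Brouwer degree of $\nabla v$ on every subdomain. But the degree counts preimages with signs, and a H\"older map may cover a cube while all its local degrees vanish (see the discussion in \cite[Section 7]{LP}). This leads to the question: {\bf Does the distributional Hessian determinant control the image of the gradient, or only its degree?} In geometric terms, one asks whether a weakly regular hypersurface has bounded extrinsic curvature in the sense of Pogorelov \cite{Po} when its distributional Gauss-Kronecker curvature is under control. This is the central step in the rigidity theory of $C^{1,\alpha}$ isometric immersions which goes back to Borisov \cite{Bor}.

When the determinant is strictly positive, the degree is enough to settle the question. This was shown by Conti, De Lellis and Sz\'ekelyhidi \cite{CDS} for surfaces, and by Behr and Olbermann \cite{BO} for hypersurfaces of even dimension; see also \cite{LS}. When the determinant is allowed to vanish, the available results concern $n=2$. The homogeneous equation is treated in \cite{LP,DP}, and nonnegative determinants by Li and Schikorra \cite{LS}, Pakzad \cite{Pa}, and Newell and Nguyen \cite{NN}. These works rely on a device of Kirchheim \cite{Ki}: adding the rotation field $\delta(-x_2,x_1)$ to a planar gradient increases its Jacobian by $\delta^2$. The device fails already for $n=3$, where adding a skew matrix with axial vector $w$ to a symmetric matrix $A$ changes the determinant by $Aw\cdot w$, which has no sign. The results on degenerate Hessians in higher dimensions that we are aware of \cite{Fu,Je,JP} assume that $v$ has weak second derivatives, or that the graph of $\nabla v$ extends to a current of locally finite mass.

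\medskip

In this article we answer the question in every dimension, for nonnegative determinants and for smooth determinants of arbitrary sign. We work in the whole range $\alpha>n/(n+1)$ in which the strictly positive case is known. The proof does not perturb $v$. We show that if a set of points sharing a tangent hyperplane cannot reach the boundary, then near this set the smallness of the minors of order $k+1$ of the Hessian forces the smallness of those of order $k$. A descending induction of this kind underlies Fu's uniqueness theorem for Lagrangian cycles \cite{Fu}, see also \cite{Je}, where it depends on rectifiability. Our graphs may have infinite mass, and we replace rectifiability by a Fourier estimate on the Legendre transform of $v$. Its proof uses a splitting in frequency similar to the one in velocity averaging lemmas \cite{DLM}.

\subsection{Main results}
Throughout the paper
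$$
n\ge2,\qquad \frac n{n+1}<\alpha<1 .
$$
On open sets and manifolds, H\"older conditions are understood locally unless a norm is specified. We identify nonnegative distributions with Radon measures, and $|\mu|$ is the total variation of a signed measure $\mu$.

\begin{definition}
Let $\Omega\subset\R^n$ be open, let $v\in C^{1,\alpha}(\Omega)$, and let $v_\e$ be its standard mollifications. The very weak Hessian determinant of $v$ is given by
$$
\DD v[\varphi]:=\lim_{\e\to0}\int_\Omega\varphi\,\det\nabla^2v_\e\,dx,\qquad \varphi\in C^{0,\alpha}_c(\Omega).
$$
If $x$ is isolated in $(\nabla v)^{-1}(\nabla v(x))$, its index is $\ind(x):=\deg(\nabla v,B_r(x),\nabla v(x))$, for $r$ small.
\end{definition}

The existence of the limit is recalled in Section \ref{sec-prel}. No convexity is assumed. Our main result is the following.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$ be open, $v\in C^{1,\alpha}(\Omega)$ and $\mu=\DD v$.
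\begin{itemize}
\item[(i)] If $\mu\ge0$, then $\deg(\nabla v,U,y)\ge1$ for every open $U\Subset\Omega$ and every $y\in\nabla v(U)\setminus\nabla v(\partial U)$. If $\mu\le0$, this degree is at most $-1$.
\item[(ii)] Assume that $\mu\ge0$, or $\mu\le0$, or $\mu\in C^\infty(\Omega)$. Then for almost every $y\in\R^n$ the set $(\nabla v)^{-1}(y)$ is discrete and all its points have nonzero index. Moreover, for every Borel set $E\subset\Omega$,
\begin{equation}\label{area}
\int_{\R^n}\ \sum_{x\in E,\ \nabla v(x)=y}|\ind(x)|\ dy=|\mu|(E).
\end{equation}
\end{itemize}
\end{theorem}

Since the degree is locally constant, (i) contains the Hartman-Nirenberg property. By (ii), $\sum_i|\nabla v(E_i)|\le|\mu|(\bigcup_iE_i)$ for disjoint closed sets $E_i$, so the graph of $v$ has locally bounded extrinsic curvature. In particular Alexandrov's estimate
$$
\sup_\Omega|v|\le\sup_{\partial\Omega}|v|+C_n\operatorname{diam}(\Omega)\,|\mu|(\Omega)^{1/n}
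$$
holds for these solutions when $\Omega$ is bounded and $v\in C(\overline\Omega)$.

Behind Theorem \ref{main} is an estimate which requires neither a sign nor smoothness.

\begin{theorem}\label{stab}
There are $C,\theta>0$, depending only on $n$ and $\alpha$, with the following property. Let $\|v\|_{C^{1,\alpha}(\R^n)}\le1$, and let $U$ be an open set of diameter at most $1$ in which $\DD v$ is a finite signed measure $\mu$. Then
$$
\dist\big(\nabla v(x),\nabla v(\partial U)\big)\le C\,|\mu|(U)^\theta\qquad\text{for all }x\in U.
$$
\end{theorem}

We now turn to hypersurfaces. Let $\varsigma$ be the volume form of $\Sp^n$.

\begin{definition}
Let $M$ be a smooth oriented $n$-manifold, and let $u\in C^{1,\alpha}(M,\R^{n+1})$ be an immersion. Its Gauss map $N$ is the unit normal for which $(N,\partial_1u,\dots,\partial_nu)$ is positively oriented. The distributional Gauss-Kronecker curvature of $u$ is
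$$
\kappa_u[\varphi]:=\int_M\varphi\,N^*\varsigma,\qquad\varphi\in C_c^{0,\alpha}(M),
$$
where the integral is that of Proposition \ref{zust}.
\end{definition}

\begin{theorem}\label{closed}
Let $M$ be closed, connected and oriented, and let $u\in C^{1,\alpha}(M,\R^{n+1})$ be an immersion such that $\kappa_u\ge0$ or $\kappa_u\le0$. If $|\deg N|\le1$, then $u$ is an embedding onto the boundary of a convex body.
\end{theorem}

\begin{remark}
By Hopf's theorem \cite{Ho}, $|\deg N|=1$ if $u$ is an embedding of a sphere, or if $n$ is even and $\chi(M)=2$. For $n\ge3$ a topological hypothesis is needed even in the smooth case \cite{CL}: the boundary of a thin tube around a round $2$-sphere in $\R^{n+1}$ has nonnegative Gauss-Kronecker curvature.
\end{remark}

In even dimensions the curvature is intrinsic. Let $K_g$ denote the Gauss-Bonnet-Chern integrand of a metric $g$, normalized so that on a smooth hypersurface it is the product of the principal curvatures. The next statement removes the hypothesis $K_g>0$ from the theorem of Behr and Olbermann \cite{BO}.

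\begin{corollary}\label{iso}
Let $n$ be even, let $g$ be a $C^2$ metric on an oriented $n$-manifold $M$, and let $u\in C^{1,\alpha}(M,\R^{n+1})$ be an isometric immersion.
\begin{itemize}
\item[(i)] If $g$ is smooth, or if $K_g\ge0$, then for every Borel set $E\subset M$
$$
\int_{\Sp^n}\#\big(E\cap N^{-1}(\nu)\big)\,d\mathcal H^n(\nu)\le\int_E|K_g|\,dV_g .
$$
In particular $u$ has locally bounded extrinsic curvature.
\item[(ii)] If $M$ is closed and connected, $\chi(M)=2$ and $K_g\ge0$, then $u$ is an embedding onto the boundary of a convex body.
\end{itemize}
\end{corollary}

Our last result is a uniqueness theorem for the Dirichlet problem.

\begin{theorem}\label{dir}
Let $\Omega\subset\R^n$ be a bounded strictly convex domain with $C^1$ boundary. Assume that $v\in C^1(\overline\Omega)\cap C^{1,\alpha}(\Omega)$ satisfies
$$
\DD v=\mu\ge0\quad\text{in }\Omega,\qquad v=0\quad\text{on }\partial\Omega.
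$$
Then $v$ is the convex Alexandrov solution of this problem, or else $n$ is even and $-v$ is that solution.
\end{theorem}

\begin{remark}
Corollary \ref{iso}(ii) is false for small $\alpha$ by the Nash-Kuiper theorem, see \cite{CS,In}. We do not know whether the exponent $n/(n+1)$ is optimal in any of our statements. We also do not know whether Theorem \ref{main}(ii) holds for every signed measure $\mu$, or whether the indices in \eqref{area} equal $\pm1$ for almost every $y$.
\end{remark}

The paper is organized as follows. Section \ref{sec-prel} collects what we need on H\"older forms and on the degree. Section \ref{sec-contact} contains the main estimate and the proof of Theorem \ref{stab}. Theorem \ref{main} is proved in Section \ref{sec-area}, Theorem \ref{closed} and Corollary \ref{iso} in Section \ref{sec-hyp}, and Theorem \ref{dir} in Section \ref{sec-dir}.

\section{H\"older forms and the degree of the gradient}\label{sec-prel}

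We write $\|\cdot\|_\gamma$ for the $C^{0,\gamma}$ norm. We use the following extension of Young's integral, due to Z\"ust \cite[Section 3]{Zu}; see also \cite{BN}.

\begin{proposition}\label{zust}
Let $Q\subset\R^k$ be a cube, and let $\gamma_0,\dots,\gamma_k\in(0,1]$ have sum larger than $k$. The integral $\int_Qg_0\,dg_1\wedge\dots\wedge dg_k$ extends from Lipschitz functions to a multilinear functional of $g_i\in C^{0,\gamma_i}(Q)$, with
\begin{equation}\label{young}
\Big|\int_Qg_0\,dg_1\wedge\dots\wedge dg_k\Big|\le C\prod_{i=0}^k\|g_i\|_{\gamma_i}.
\end{equation}
It is continuous along uniformly convergent sequences with bounded H\"older norms. It is the limit of the sums $\sum_{Q'}g_0(x_{Q'})\int_{Q'}dg_1\wedge\dots\wedge dg_k$ over the dyadic partitions of $Q$, where $x_{Q'}$ is the center of $Q'$. For compactly supported $g_0$, it depends only on the functions near the support of $g_0$, and it is invariant under orientation preserving bi-Lipschitz changes of variables.
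\end{proposition}

In particular $\DD v[\varphi]=\int\varphi\,d(\partial_1v)\wedge\dots\wedge d(\partial_nv)$ is well defined. We say that an identity holds \emph{by approximation} if it holds for the mollified functions and passes to the limit by Proposition \ref{zust}. For instance, if the distribution $\DD v$ is a measure $\mu$, then by approximation $\DD v[\varphi]=\int\varphi\,d\mu$ for all $\varphi\in C_c^{0,\alpha}$.

The image of a $k$-dimensional cube under a $C^{0,\alpha}$ map into $\R^{k+1}$ is covered by $Cr^{-k/\alpha}$ balls of radius $r\le1$. Hence its $r$-neighborhood has volume at most
\begin{equation}\label{nbhd}
Cr^{b_k},\qquad b_k:=k+1-\frac k\alpha>0\quad(k\le n).
\end{equation}
Taking $k=n-1$, we see that $\nabla v$ maps $C^1$ hypersurfaces to null sets.

The degree formulas below are known, see \cite{CDS,BO,Zu}. We include the short proofs.

\begin{lemma}\label{deg}
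Let $v\in C^{1,\alpha}(\Omega)$.
\begin{itemize}
\item[(i)] If $U\Subset\Omega$ is open and $\eta\in C_c^\infty(\R^n\setminus\nabla v(\partial U))$, then
$$
\int_{\R^n}\eta(y)\deg(\nabla v,U,y)\,dy=\DD v[\one_U\,\eta(\nabla v)].
$$
\item[(ii)] If $Q\Subset\Omega$ is an open cube, then $\deg(\nabla v,Q,\cdot)\in L^1(\R^n)$. For $\varphi\in C_c^\infty(Q)$, along the dyadic partitions of $Q$,
$$
\DD v[\varphi]=\lim\sum_{Q'}\varphi(x_{Q'})\int_{\R^n}\deg(\nabla v,Q',y)\,dy.
$$
\item[(iii)] If $W\subset\Omega$ is open and $|\nabla v(W)|=0$, then $\DD v=0$ in $W$.
\end{itemize}
\end{lemma}

\begin{proof}
For small $\e$ the degrees of $\nabla v_\e$ and $\nabla v$ agree on the support of $\eta$, so (i) holds by approximation.

For (ii), the area formula applied to the affine homotopy between $\nabla v_\e$ and $\nabla v_{\e/2}$ on $\partial Q$ gives
$$
\|\deg(\nabla v_\e,Q,\cdot)-\deg(\nabla v_{\e/2},Q,\cdot)\|_{L^1}\le C\e^{\alpha}\e^{(\alpha-1)(n-1)}.
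$$
The total exponent is positive. Therefore, along $\e=2^{-j}$, the degrees converge in $L^1$, and off the null set $\nabla v(\partial Q)$ their limit is $\deg(\nabla v,Q,\cdot)$. Thus $\int_Qd(\partial_1v)\wedge\dots\wedge d(\partial_nv)=\int\deg(\nabla v,Q,y)\,dy$. The same holds for each $Q'$, and (ii) follows from Proposition \ref{zust}. Finally (iii) follows from (ii), since the degree vanishes outside the image.
\end{proof}

We will also need to recover all minors of a Hessian from its restrictions to planes.

\begin{lemma}\label{minors}
Let $1\le k\le n$, and let $\mathcal O$ be a nonempty open set of $n\times k$ matrices. Each minor of order $k$ of a symmetric $n\times n$ matrix $A$ is, as a function of $A$, a finite linear combination of the functions $\det(L^TAL)$ with $L\in\mathcal O$.
\end{lemma}

\begin{proof}
Let $\xi_L\in\Lambda^k\R^n$ be the exterior product of the columns of $L$, and let $V$ be the span of all the tensors $\xi_L\otimes\xi_L$. Those with $L\in\mathcal O$ already span $V$, because a polynomial which vanishes on $\mathcal O$ is zero. Diagonalizing $A$, we see that $\Lambda^kA\in V$. A minor has the form $\langle\Lambda^kA,T\rangle$ for a fixed tensor $T$, which may be replaced by its orthogonal projection onto $V$. It remains to note that $\langle\Lambda^kA,\xi_L\otimes\xi_L\rangle=\det(L^TAL)$.
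\end{proof}

\section{Contact sets and the very weak Hessian}\label{sec-contact}

For a $C^1$ function $f$ of $k$ variables we put
$$
J_f(x):=\big(\nabla f(x),\ x\cdot\nabla f(x)-f(x)\big)\in\R^{k+1}.
$$
The level sets of $J_f$ will be called \emph{contact sets}: two points lie in the same one when the graph of $f$ has the same tangent hyperplane at both. We denote the points of $\R^{k+1}$ by $z=(y,t)$. If $f$ and $\eta$ are smooth, then
\begin{equation}\label{chain}
d\big(\eta(J_f)\big)=\sum_{i=1}^k(X_i\eta)(J_f)\,d(\partial_if),\qquad X_i:=\partial_{y_i}+x_i\partial_t .
\end{equation}

\subsection{An estimate on the Legendre transform}
The image of $J_f$ is the graph of the multivalued Legendre transform of $f$. Where this graph is smooth its slope is $x$, so pieces of it which come from different points cannot cancel each other. The following lemma expresses this fact at our level of regularity.

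\begin{lemma}\label{front}
Let $1\le k\le n$, let $m\ge k+5$ be an integer, and let $Q=[-3,3]^k$. Let $f\in C^{1,\alpha}(\R^k)$, $w\in C^{0,\alpha}(\R^k)$ and $\Psi\in C^m(\R^k)$ have norms at most $M$, with $w$ supported in the interior of $Q$. Assume that
\begin{equation}\label{front-hyp}
\big|\DD f[w\,\eta(J_f)]\big|\le\delta\,\|\eta\|_{C^m}
\end{equation}
for all $\eta\in C^\infty(\R^{k+1})$ with finite $C^m$ norm. Then
$$
\big|\DD f[\Psi w]\big|\le C\delta^\theta,
$$
where $\theta=\theta(k,m,\alpha)>0$ and $C=C(k,m,\alpha,M)$.
\end{lemma}

\begin{proof}
Put $\rho(\eta):=\DD f[\Psi w\,\eta(J_f)]$. By \eqref{young},
\begin{equation}\label{rho}
|\rho(\eta)|\le C\|\eta\|_{C^1}.
\end{equation}
We have to estimate $\rho(1)$, and we may assume that $0<\delta\le1$.

\smallskip
\emph{Step 1: a division of symbols.} Let $\zeta=(\xi,\tau)$ be the variable dual to $(y,t)$, and let $R=3\sqrt k$. Choose $a(\zeta)$ smooth off the origin and homogeneous of degree $0$, with $a=1$ for $|\xi|\le2R|\tau|$ and $a=0$ for $|\xi|\ge3R|\tau|$. For $x\in Q$ and $\zeta\neq0$ define
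\begin{align*}
p_0(\zeta)&:=a(\zeta)\,\Psi(-\xi/\tau),\\
p(x,\zeta)&:=\frac{a(\zeta)}\tau\int_0^1\nabla\Psi\big(sx-(1-s)\xi/\tau\big)\,ds+(1-a(\zeta))\,\Psi(x)\,\frac{\xi+\tau x}{|\xi+\tau x|^2}.
\end{align*}
These are well defined, since $\tau\ne0$ on the support of $a$, and $|\xi+\tau x|\ge|\xi|/2>0$ on the support of $1-a$. They are homogeneous in $\zeta$ of degrees $0$ and $-1$, and
\begin{equation}\label{division}
\Psi(x)=p_0(\zeta)+p(x,\zeta)\cdot(\xi+\tau x).
\end{equation}

\smallskip
\emph{Step 2: one frequency block.} Let $\phi\in C_c^\infty(\R^{k+1})$ be even and equal to $1$ near $0$. With $D=-\mathrm i\nabla_z$, put $S_j=\phi(2^{-j}D)$ and $\Delta_j=S_{j+1}-S_j$ for $j\ge0$. If $q$ is homogeneous of degree $s$ and of class $C^{k+2}$ off the origin, then by scaling $q(D)\Delta_j$ is the convolution with a kernel of $L^1$ norm at most $C2^{js}$.

Given $\chi\in C_c^\infty(\R^{k+1})$ with $|\chi|\le1$, set
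$$
\vartheta:=\operatorname{Re}\big(p_0(D)\Delta_j\chi\big),\qquad \Theta(x,\cdot):=\operatorname{Re}\big(-\mathrm i\,p(x,D)\Delta_j\chi\big).
$$
By \eqref{division},
\begin{equation}\label{transport}
\Psi(x)\,\Delta_j\chi(z)=\vartheta(z)+\sum_{i=1}^kX_i\Theta_i(x,z).
\end{equation}
Since $m\ge k+5$, the kernel bounds give, for $|\beta|\le2$,
\begin{equation}\label{kernels}
\|\vartheta\|_{C^m}\le C2^{-j}\|\chi\|_{C^{m+1}},\qquad|\partial_x^\beta\Theta|\le C2^{-j},\qquad|\nabla_z\partial_x^\beta\Theta|\le C.
\end{equation}
For the first bound we wrote $p_0=\sum_l(p_0\zeta_l/|\zeta|^2)\,\zeta_l$.

Let $\omega_i$ be $(-1)^{i-1}$ times the exterior product of the forms $d(\partial_lf)$ with $l\ne i$. If $f$ is smooth, \eqref{chain} yields
$$
d\big(\Theta_i(x,J_f)\big)\wedge\omega_i=(X_i\Theta_i)(x,J_f)\det\nabla^2f\,dx+\sum_l(\partial_{x_l}\Theta_i)(x,J_f)\,dx_l\wedge\omega_i .
$$
We multiply by $w$, integrate by parts and use \eqref{transport}. By approximation, for the given $f$ and $w$,
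\begin{equation}\label{block}
\begin{aligned}
\rho(\Delta_j\chi)=\DD f[w\,\vartheta(J_f)]&-\sum_i\int_Q\Theta_i(x,J_f)\,dw\wedge\omega_i\\
&-\sum_{i,l}\int_Qw\,(\partial_{x_l}\Theta_i)(x,J_f)\,dx_l\wedge\omega_i .
\end{aligned}
\end{equation}
Since $\alpha>k/(k+1)$, we can fix $\gamma$ with $k(1-\alpha)<\gamma<\alpha$. Let $G$ be one of the functions $\Theta_i(x,J_f(x))$ or $(\partial_{x_l}\Theta_i)(x,J_f(x))$. By \eqref{kernels}, $\sup|G|\le C2^{-j}$ and $\|G\|_\alpha\le C$. Interpolating, $\|G\|_\gamma\le C2^{-cj}$ with $c=1-\gamma/\alpha>0$. As $\gamma+k\alpha>k$, estimate \eqref{young} applies to the integrals in \eqref{block}, while \eqref{front-hyp} applies to the first term. We obtain
\begin{equation}\label{block-est}
|\rho(\Delta_j\chi)|\le C\big(2^{-j}\delta\,\|\chi\|_{C^{m+1}}+2^{-cj}\big).
\end{equation}

\smallskip
\emph{Step 3: the choice of $\chi$.} For $0<r\le1$, let $\chi$ be the mollification at scale $r$ of the indicator of the $2r$-neighborhood of $J_f(Q)$. Then $\chi=1$ on $J_f(Q)$, so $\rho(1)=\rho(\chi)$. Also $\|\chi\|_{C^{m+1}}\le Cr^{-m-1}$, and $\|\chi\|_{L^1}\le Cr^{b_k}$ by \eqref{nbhd}. The latter implies $\|S_\ell\chi\|_{C^1}\le C2^{\ell(k+2)}r^{b_k}$ for $\ell\ge0$. Since $\chi=S_\ell\chi+\sum_{j\ge\ell}\Delta_j\chi$ in $C^1$, it follows from \eqref{rho} and \eqref{block-est} that
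$$
|\rho(1)|\le C\big(2^{\ell(k+2)}r^{b_k}+\delta\,r^{-m-1}+2^{-c\ell}\big).
$$
Take $r=\delta^{1/(2m+2)}$, and $2^\ell$ within a factor $2$ of $r^{-b_k/(2k+4)}$. Each of the three terms is then bounded by a constant times a positive power of $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{stab}}
We prove a stronger statement, which involves $J_v$ in place of $\nabla v$, and only a part of the boundary. Theorem \ref{stab} follows from it by translating $x$ to the origin and taking $\sigma=1$.

\begin{proposition}\label{cap}
Let $\|v\|_{C^{1,\alpha}(\R^n)}\le1$ and $0<\sigma\le1$. Let $U\subset B_1$ be an open set containing $0$, in which $\DD v$ is a finite signed measure $\mu$. Then
\begin{equation}\label{cap-est}
d:=\dist\Big(J_v(0),\,J_v\big(\partial U\cap\{x_n\ge-\sigma\}\big)\Big)\le C\,|\mu|(U)^\theta,
\end{equation}
where $\theta=\theta(n,\alpha)>0$ and $C=C(n,\alpha,\sigma)$.
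\end{proposition}

\begin{proof}
The constants $C$ and $\theta$ may change from line to line. Write $J=J_v$. Clearly $d\le C$, and we may assume $d>0$. Let $Z\subset\R^{n+1}$ be the open ball of radius $d$ about $J(0)$, and put
$$
\sigma':=\frac\sigma{4n},\qquad m_k:=2n+4-k.
$$
For $1\le k\le n$, call a pair $\Psi\in C^\infty(\R^n)$, $\eta\in C_c^\infty(Z)$ \emph{$k$-admissible} if both functions have $C^{m_k}$ norm at most $1$, and $\Psi$ vanishes on $\overline B_1\cap\{x_n\le-4k\sigma'\}$. By the definition of $Z$, the function $\one_U\Psi\,\eta(J)$ then has compact support in $U$, and its $C^{0,\alpha}$ norm is at most $C$. Define
$$
\delta_k:=\sup\Big|\int\one_U\Psi\,\eta(J)\;d(\partial_{i_1}v)\wedge\dots\wedge d(\partial_{i_k}v)\wedge dx_{j_1}\wedge\dots\wedge dx_{j_{n-k}}\Big|,
$$
where the supremum is over all indices and all $k$-admissible pairs. We have $\delta_k\le C$ by \eqref{young}, and
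\begin{equation}\label{top}
\delta_n\le|\mu|(U).
\end{equation}

\smallskip
\emph{Step 1: integrals over planes.} Let $0\le k\le n-1$. Let $\mathcal O$ be the set of $n\times k$ matrices at distance less than $\sigma'/2$, in operator norm, from the matrix with columns $e_1,\dots,e_k$. Fix $L\in\mathcal O$. Each $x\in\R^n$ is uniquely written as
$$
x=a+Ls,\qquad s\in\R^k,\quad a\in\operatorname{span}(e_{k+1},\dots,e_n),
$$
and if $|x|\le1$, then
\begin{equation}\label{coords}
|s|\le2,\qquad|a|\le2,\qquad|x_n-a_n|\le\sigma'.
\end{equation}
Let $\eta\in C_c^\infty(Z)$, and let $H$ be the half-space $\{x:a_n\ge-(4k+2)\sigma'\}$. By \eqref{coords}, $\partial U\cap H\subset\{x_n\ge-\sigma\}$, so $\eta(J)$ vanishes near $\partial U\cap H$. Hence $\one_U\eta(J)$ has $C^{0,\alpha}(H)$ norm at most $C\|\eta\|_{C^1}$. For $a_n\ge-(4k+2)\sigma'$ we put
$$
f_a(s):=v(a+Ls),\qquad w_a(s):=\big(\one_U\eta(J)\big)(a+Ls),\qquad F(a):=\DD f_a[w_a].
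$$
When $k=0$ we mean $F(a)=(\one_U\eta(J))(a)$. We claim that
\begin{equation}\label{planes}
|F(a)|\le C\delta_{k+1}^\theta\,\|\eta\|_{C^{m_k}}\qquad\text{if }a_n\ge-(4k+1)\sigma'.
\end{equation}

Normalize $\|\eta\|_{C^{m_k}}=1$, and fix $\alpha'$ with $n/(n+1)<\alpha'<\alpha$. For a $C^{0,\alpha}$ function $g$ and $|a-a'|\le1$, interpolation gives $\|g(a+L\,\cdot)-g(a'+L\,\cdot)\|_{\alpha'}\le C|a-a'|^{\alpha-\alpha'}\|g\|_\alpha$. By multilinearity and \eqref{young},
\begin{equation}\label{F-holder}
|F(a)-F(a')|\le C|a-a'|^{\alpha-\alpha'}.
\end{equation}
Fix $a^0$ with $a^0_n\ge-(4k+1)\sigma'$, and let $0<r\le\sigma'$. Let $\psi(a)$ be a standard mollifier supported in the open ball of radius $r$ about $a^0$. Let $\Phi(a)$ be its primitive with respect to $a_n$ which vanishes for $a_n\le a^0_n-r$. We regard $\Phi$ as a function of $x$. It is supported in $H$, so it vanishes on $\overline B_1\cap\{x_n\le-4(k+1)\sigma'\}$. Set
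$$
\omega:=d(L^T\nabla v)_1\wedge\dots\wedge d(L^T\nabla v)_k\wedge da_{k+1}\wedge\dots\wedge da_{n-1}.
$$
Fubini's theorem, an integration by parts and \eqref{chain} give, by approximation,
$$
\int F\psi\,da=\pm\sum_{i=1}^n\int\one_U\,\Phi\,\big(\partial_{y_i}\eta(J)+x_i\,\partial_t\eta(J)\big)\,d(\partial_iv)\wedge\omega .
$$
There is no boundary term, because $\Phi\,\eta(J_{v_\e})$ vanishes near $\partial U$ for small $\e$. We may multiply $\Phi$ and $x_i\Phi$ by a fixed cutoff equal to $1$ on $B_1$. Since $m_{k+1}=m_k-1$, the right hand side is then bounded by $Cr^{-n-m_k}\delta_{k+1}$. Together with \eqref{F-holder} this yields
$$
|F(a^0)|\le C\big(r^{\alpha-\alpha'}+r^{-n-m_k}\delta_{k+1}\big).
$$
Optimizing over $0<r\le\sigma'$ proves \eqref{planes}.

\smallskip
\emph{Step 2: from order $k+1$ to order $k$.} Let $1\le k\le n-1$, let $L\in\mathcal O$, and let $(\Psi,\eta)$ be $k$-admissible. Put $\Psi_a(s)=\Psi(a+Ls)$. By \eqref{coords}, $\Psi_aw_a$ vanishes identically unless $|a|\le2$ and $a_n\ge-(4k+1)\sigma'$. Consider such an $a$. We have
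$$
J_{f_a}(s)=T_a\big(J(a+Ls)\big),\qquad T_a(y,t):=(L^Ty,\ t-a\cdot y).
$$
For a smooth $\tilde\eta$ on $\R^{k+1}$, the product $\eta\cdot(\tilde\eta\circ T_a)$ belongs to $C_c^\infty(Z)$. Applying \eqref{planes} to it, we get
$$
\big|\DD f_a[w_a\,\tilde\eta(J_{f_a})]\big|\le C\delta_{k+1}^\theta\|\tilde\eta\|_{C^{m_k}}.
$$
As $m_k\ge k+5$, Lemma \ref{front} gives $|\DD f_a[\Psi_aw_a]|\le C\delta_{k+1}^\theta$. We integrate over $a$ and obtain, by approximation,
$$
\Big|\lim_{\e\to0}\int\one_U\Psi\,\eta(J)\det(L^T\nabla^2v_\e\,L)\,dx\Big|\le C\delta_{k+1}^\theta .
$$
This holds for every $L\in\mathcal O$, so Lemma \ref{minors} implies
\begin{equation}\label{descent}
\delta_k\le C\delta_{k+1}^\theta .
\end{equation}

\smallskip
\emph{Step 3: conclusion.} By \eqref{top} and \eqref{descent}, $\delta_1\le C|\mu|(U)^\theta$. Choose $\eta\in C_c^\infty(Z)$ with $\eta(J(0))=1$ and $\|\eta\|_{C^{m_0}}\le Cd^{-m_0}$. Estimate \eqref{planes} with $k=0$ and $a=0$ reads $1\le C\delta_1^\theta d^{-m_0}$, and \eqref{cap-est} follows.
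\end{proof}

\subsection{Exposed points}
We say that $x_0$ is an \emph{exposed point} of $v$ if there is a unit vector $e$ such that $e\cdot x<e\cdot x_0$ for all $x\neq x_0$ which are close to $x_0$ and lie in its contact set. A point at which $|x-c|$ has a local maximum on a contact set, for some fixed $c\in\R^n$, is exposed. Indeed $|x-c|\le|x_0-c|$ implies $(x_0-c)\cdot(x-x_0)\le-\frac12|x-x_0|^2$.

\begin{proposition}\label{exposed}
If $v\in C^{1,\alpha}(\Omega)$, then every exposed point of $v$ belongs to the support of $\DD v$.
\end{proposition}

\begin{proof}
Suppose that $\DD v$ vanishes near an exposed point $x_0$. After a rigid motion, $x_0=0$ and $e=e_n$. Multiplying $v$ by a cutoff and by a small constant, we may assume that $\|v\|_{C^{1,\alpha}(\R^n)}\le1$. Let $U$ be a small ball about $0$. The compact set $\partial U\cap\{J_v=J_v(0)\}$ lies in $\{x_n<0\}$, hence in $\{x_n<-\sigma\}$ for some $\sigma>0$. The left hand side of \eqref{cap-est} is then positive, while its right hand side is zero.
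\end{proof}

\section{The area formula for the gradient}\label{sec-area}

We first establish a statement of Sard type.

\begin{lemma}\label{sard}
Let $v\in C^{1,\alpha}(\Omega)$, and assume that $\DD v$ is a signed Radon measure $\mu$. Let $S$ be the set of points $x$ such that $|\mu|(B_r(x))=O(r^m)$ as $r\to0$, for every $m$. Then $|\nabla v(S)|=0$.
\end{lemma}

\begin{proof}
Let $\theta$ be as in Theorem \ref{stab}, and fix $m$ with $m\theta b_{n-1}>1$. The set $S$ is a countable union of sets $S'\Subset\Omega$ on each of which $|\mu|(B_r(x))\le r^m$ for all $r\le r_0$, with $r_0>0$ independent of $x$. Fix one of them. Multiplying $v$ by a cutoff equal to $1$ near $\overline{S'}$ and by a small constant, and decreasing $r_0$, we may assume that $\|v\|_{C^{1,\alpha}(\R^n)}\le1$.

Tile $\R^n$ by a grid of cubes of small diameter $r$. If a cube $Q$ contains $x\in S'$ in its interior, Theorem \ref{stab} gives $\dist(\nabla v(x),\nabla v(\partial Q))\le Cr^{m\theta}$. The same bound is trivial for $x\in\partial Q$. The boundaries of the cubes meeting $S'$ lie in at most $C/r$ cubes of dimension $n-1$ and of fixed size. By \eqref{nbhd}, the outer measure of $\nabla v(S')$ is at most $Cr^{-1}r^{m\theta b_{n-1}}$, which tends to $0$ with $r$.
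\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $\mu\ge0$; the other sign is treated in the same way. Let $x\in U$ be such that $y=\nabla v(x)\notin\nabla v(\partial U)$. The part of the contact set of $x$ lying in $\overline U$ is a compact subset of $U$. A point $x_0$ of maximal norm in this subset is exposed, so by Proposition \ref{exposed} it belongs to the support of $\mu$. Choose a smooth $\eta\ge0$ with $\eta(y)>0$ and $\int\eta=1$, supported in a ball about $y$ which misses $\nabla v(\partial U)$. The degree is constant on this ball, and $\nabla v(x_0)=y$. Hence, by Lemma \ref{deg}(i),
$$
\deg(\nabla v,U,y)=\int_U\eta(\nabla v)\,d\mu>0 .
$$

(ii) Assume first that $\mu\ge0$. As in \cite{CDS,Pa}, the positivity of the degree bounds the multiplicity. It is enough to work in an open cube $Q\Subset\Omega$. Almost every $y$ lies outside the images of the boundaries of all dyadic subcubes of $Q$. For such $y$, by (i) and the additivity of the degree, at most $\deg(\nabla v,Q,y)$ cubes of any dyadic partition contain a preimage of $y$. Thus $y$ has finitely many preimages in $Q$, and by (i) each has positive index.

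For a Borel set $E\subset Q$, denote the left hand side of \eqref{area} by $\lambda(E)$. When $E$ is a dyadic subcube $Q'$, the integrand equals $\deg(\nabla v,Q',y)$ almost everywhere. By the monotone class theorem the integrand is measurable for every Borel set $E$, and $\lambda$ is a finite measure. Lemma \ref{deg}(ii) gives $\int\varphi\,d\mu=\int\varphi\,d\lambda$ for $\varphi\in C_c^\infty(Q)$, that is, $\lambda=\mu$. The case $\mu\le0$ is identical.

Assume now that $\mu=f\in C^\infty(\Omega)$. The statement holds in the open sets $\{f>0\}$ and $\{f<0\}$, so it suffices to show that $\nabla v(\{f=0\})$ is null. A zero of $f$ of finite order lies in one of the smooth hypersurfaces $\{\partial^\beta f=0,\ \nabla\partial^\beta f\ne0\}$, whose images are null by \eqref{nbhd}. The zeros of infinite order belong to the set $S$ of Lemma \ref{sard}. This completes the proof.
\end{proof}

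\begin{remark}\label{invariant}
In the last paragraph we only used that $f$ is continuous, and that it vanishes to infinite order at all its zeros outside countably many $C^1$ hypersurfaces. Hence Theorem \ref{main}(ii) also holds when $\DD v=b\cdot(f\circ\Xi)$, where $f$ is smooth, $\Xi$ is a $C^1$ diffeomorphism, and $b$ is continuous and nowhere zero.
\end{remark}

\section{Weakly regular hypersurfaces}\label{sec-hyp}

\subsection{Some properties of the distributional curvature}
Let $u\in C^{1,\alpha}(M,\R^{n+1})$ be an immersion and $p\in M$. Rotate the target so that $N(p)=-e_{n+1}$. Near $p$, the map $(u_1,\dots,u_n)$ is a $C^{1,\alpha}$ chart, which we call a \emph{graph chart}. In it
$$
u=(x,v(x)),\qquad N=G(\nabla v),\qquad G(y):=\frac{(y,-1)}{\sqrt{1+|y|^2}},
$$
with $v\in C^{1,\alpha}$. The map $G$ is a diffeomorphism onto a hemisphere, and its Jacobian has modulus $(1+|y|^2)^{-(n+1)/2}$. By the invariance in Proposition \ref{zust}, and by approximation,
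\begin{equation}\label{graph}
\kappa_u[\varphi]=\pm\DD v\big[(1+|\nabla v|^2)^{-(n+1)/2}\varphi\big]
\end{equation}
for all $\varphi\in C_c^{0,\alpha}$ supported in the chart. The sign depends only on the orientations of the chart and of $G$. The local degree of $N$ at an isolated point $x$ of a fiber is $\pm\ind(x)$, with the same sign.

The next lemma is a variant of the weak Theorema Egregium of \cite{CDS,BO}.

\begin{lemma}\label{egregium}
Under the assumptions of Corollary \ref{iso}, $\kappa_u=K_g\,dV_g$.
\end{lemma}

\begin{proof}
We work in a smooth chart of $M$. Let $u_\e$ be the mollification of $u$, with Gauss map $N_\e$ and induced metric $g_{(\e)}$. The commutator estimate $\|(ab)_\e-a_\e b_\e\|_{C^j}\le C\e^{2\alpha-j}$ for $a,b\in C^{0,\alpha}$ \cite[Lemma 1]{CDS}, together with interpolation, shows that $g_{(\e)}\to g$ locally in $C^{1,\beta}$ for every $\beta<2\alpha-1$. We fix such a $\beta$ with $\beta>1-2/n$. The connection forms $\omega_\e$ of the Gram-Schmidt frames then converge in $C^{0,\beta}$ to those of $g$.

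By the classical Gauss equation, $N_\e^*\varsigma$ is a fixed multiple of the Pfaffian of $d\omega_\e+\omega_\e\wedge\omega_\e$. This is a sum of terms
$$
c\,db_1\wedge\dots\wedge db_l\wedge dx_{j_1}\wedge\dots\wedge dx_{j_{n-l}},\qquad l\le n/2,
$$
where the $b_i$ are coefficients of $\omega_\e$, and $c$ is a polynomial in these coefficients which is constant if $l=n/2$. Multiply by a smooth test function. The exponents in Proposition \ref{zust} add up to $n+1-l(1-\beta)$ if $l=n/2$, and to $n+1-(l+1)(1-\beta)$ if $l<n/2$. In both cases the sum exceeds $n$. Therefore $N_\e^*\varsigma\to K_g\,dV_g$ as distributions. On the other hand $N_\e\to N$ uniformly with bounded $C^{0,\alpha}$ norms, so $N_\e^*\varsigma\to\kappa_u$.
\end{proof}

\subsection{Proof of Theorem \ref{closed}}
By \eqref{graph}, $\DD v$ has a sign in each graph chart. Cover $M$ by finitely many of them. By Theorem \ref{main}, for almost every $\nu\in\Sp^n$ the fiber $N^{-1}(\nu)$ is finite, and the local degrees of $N$ at its points are nonzero and of one sign. Since $|\deg N|\le1$, almost every fiber has at most one point.

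The height function $\nu\cdot u$ is not constant, because $M$ cannot be immersed in a hyperplane. Its critical points are the points where $N=\pm\nu$. Thus, for almost every $\nu$, its only critical points are a global maximum and a global minimum. Let $W\subset M$ be the open set of points whose tangent hyperplane has points of $u(M)$ strictly on both sides. We have just shown that $N(W)$ is null. By Lemma \ref{deg}(iii), $\DD v=0$ in every graph chart contained in $W$.

Suppose that $W$ contains a point $p$. The set $K$ of points with the same oriented tangent hyperplane as $p$ is compact and contained in $W$. Let $p_0$ maximize $|u|$ on $K$. In a graph chart at $p_0$, the set $K$ is a contact set of $v$, on which $v$ is constant. Hence $|x|$ is maximal on it at $p_0$, and $p_0$ is exposed. This contradicts Proposition \ref{exposed}.

So $W$ is empty, and $u$ maps $M$ into the boundary $\Sigma$ of the convex hull of $u(M)$. This hull has interior points, so $\Sigma$ is homeomorphic to $\Sp^n$. By invariance of domain, the locally injective map $u:M\to\Sigma$ is a local homeomorphism. As $M$ is compact it is a covering, and as $\Sigma$ is simply connected it is a homeomorphism. \qed

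\subsection{Proof of Corollary \ref{iso}}
By Lemma \ref{egregium} and \eqref{graph}, in each graph chart $\DD v$ is the product of $K_g$ with a continuous nowhere vanishing function. Theorem \ref{main}(ii) applies directly if $K_g\ge0$, and through Remark \ref{invariant} if $g$ is smooth. Since \eqref{area} holds for all Borel sets, we may insert the weight $(1+|\nabla v|^2)^{-(n+1)/2}$ on both sides. As the indices are nonzero, this gives (i) for sets contained in one chart, and the general case follows by additivity. Under the assumptions of (ii) we have $\kappa_u\ge0$ and $\deg N=\chi(M)/2=1$, so Theorem \ref{closed} applies. \qed

\section{Proof of Theorem \ref{dir}}\label{sec-dir}

The outer normal $\nu:\partial\Omega\to\Sp^{n-1}$ is a homeomorphism, and on $\partial\Omega$ we have $\nabla v=a\nu$ with $a$ continuous. Each line through the origin contains at most two nonzero points of $\nabla v(\partial\Omega)$, so this set is null. Let $y\ne0$ lie outside it, and let $x_\pm\in\partial\Omega$ be defined by $\nu(x_\pm)=\pm y/|y|$. Let $q(y)\in\{0,1,2\}$ count how many of the two inequalities
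\begin{equation}\label{two}
a(x_+)>|y|,\qquad a(x_-)<-|y|
\end{equation}
hold. We claim that $\deg(\nabla v,\Omega,y)\le q(y)$.

The equation $a\nu=y$ can only be satisfied at $x_\pm$. By a linear homotopy, we may therefore replace $a$ by whichever of the functions $0$, $2|y|$, $-2|y|$, $2y\cdot\nu$ satisfies the same inequalities among \eqref{two}. In the first three cases the degree is $0$, $1$ and $(-1)^n$. In the last case it is the degree of the map $\nu\mapsto(2(y\cdot\nu)\nu-y)/|y|$ of $\Sp^{n-1}$, for which $y/|y|$ is a regular value with two preimages. This proves the claim.

On $\partial\Omega$, the function $v(x)-y\cdot x$ attains its minimum at $x_+$ and its maximum at $x_-$. Its outer normal derivatives at these points are $a(x_+)-|y|$ and $a(x_-)+|y|$. So the first inequality in \eqref{two} forces an interior global minimum, and the second an interior global maximum. On the other hand, by Theorem \ref{main} and the claim, for almost every $y$ this function has at most $q(y)$ critical points. All of them are therefore global extrema.

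Let $W\subset\Omega$ be the open set of points whose tangent hyperplane lies neither above nor below the whole graph of $v$. We have shown that $|\nabla v(W)|=0$. By Lemma \ref{deg}(iii) and Proposition \ref{exposed}, $W$ contains no exposed point. Suppose that $x\in W$, and let $K$ be its contact set in $\overline\Omega$, so that $K\cap\Omega\subset W$. A point $x_1\in K$ farthest from $x$ must lie on $\partial\Omega$. So must a point $x_2\in K$ farthest from $x_1$, and $x_2\ne x_1$. Put $y=\nabla v(x)$. From $J_v(x_1)=J_v(x_2)$ and the boundary condition we get $y\cdot(x_2-x_1)=0$. But $y$ is a multiple of $\nu(x_1)$, and $\nu(x_1)\cdot(x_2-x_1)<0$ by strict convexity. Hence $y=0$, and $J_v(x)=J_v(x_1)=0$.

Consequently, if $W$ is not empty, then $v$ takes both signs and $W=\{x\in\Omega:J_v(x)=0\}$. This set is then open and closed in $\Omega$, which gives $v\equiv0$, a contradiction. So every tangent hyperplane lies below or above the graph. The two corresponding subsets of $\Omega$ are closed, and they are disjoint unless $v\equiv0$. By connectedness, $v$ is convex or concave.

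For a convex function, $\DD$ coincides with the Monge-Amp\`ere measure, by the weak continuity of the latter \cite[Chapter 1]{Gu}. Since $\DD(-v)=(-1)^n\DD v$, the only case left to discuss is that of a concave $v$ with $n$ odd. Then $-\mu$ is the Monge-Amp\`ere measure of $-v$, so $\mu=0$, and $v\equiv0$ by Alexandrov's estimate. This completes the proof. \qed

\end{document}
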